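\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Nat}{\mathbb N}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\POCA}{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand{\PCA}{\Pi^1_2\text{-}\mathsf{CA}_0}
\newcommand{\PCAfull}{\Pi^1_2\text{-}\mathsf{CA}}
\newcommand{\Det}{\Delta^0_3\text{-}\mathsf{Det}}
\newcommand{\pDet}{\mathsf{PrDet}}
\newcommand{\muDet}{\mu\mathsf{Det}}
\newcommand{\Rfn}{\omega\mathsf{Rfn}}
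\newcommand{\WF}{\mathrm{WF}}
\newcommand{\HJ}{\mathrm{HJ}}
\newcommand{\ifp}{\operatorname{ifp}}
\newcommand{\nd}{\operatorname{node}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\game}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\Sc}{\mathcal S}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}

\title{The strength of $\Delta^0_3$ determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the strength of $\Delta^0_3$ determinacy in terms of $\Pi^1_2$ comprehension. Over $\ACA$, it is equivalent to the principle that every true $\Pi^1_2$ statement, with parameters, holds in a countable coded $\omega$-model of $\PCA$.

The reversal goes through an infinitary $\mu$-calculus whose evaluation games are $\Delta^0_3$. We first show that determinacy makes this calculus closed under inflationary fixed points. We then nest such fixed points along the tree of attempts to build an $\omega$-model, and conclude that the tree has a path.

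The same argument shows that $\Pi^1_2$ comprehension with full induction is a $\Pi^1_3$-conservative extension of determinacy for the games that are $\Delta^0_3$ provably in $\ACA$.

These results extend the work of Heinatsch and M\"ollerfeld, Ko{\l}odziejczyk and Michalewski, and Pacheco and Yokoyama from the finite to the transfinite levels of the difference hierarchy over $\Sigma^0_2$.
\end{abstract}

\maketitle

\section{Introduction}

Determinacy principles assert that, in every infinite game of a given complexity, one of the two players has a winning strategy. Their strength grows quickly with the complexity of the game, and measuring it is one of the oldest programmes in reverse mathematics. Steel showed that open determinacy is equivalent to $\ATR$~\cite{Ste77}. Tanaka matched $\Delta^0_2$ determinacy with $\Pi^1_1$ transfinite recursion, and $\Sigma^0_2$ determinacy with $\Sigma^1_1$ monotone induction~\cite{Tan90,Tan91}. Higher up, Hachtman characterised $\Sigma^0_3$ determinacy by $\beta$-models of $\Pi^1_2$ monotone induction~\cite{Hac15}, and Montalb\'an and Shore showed that second-order arithmetic is exhausted by the finite differences of $\Sigma^0_3$ sets~\cite{MS12}.

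The finite differences of $\Sigma^0_2$ sets correspond to $\Pi^1_2$ comprehension. M\"ollerfeld reduced $\PCA$ to an arithmetical $\mu$-calculus~\cite{Mol02}, and with Heinatsch he deduced that it has the proof-theoretic strength of the scheme of determinacy for these sets~\cite{HM10}. Ko{\l}odziejczyk and Michalewski proved, over $\PCA$, that determinacy for all finite differences at once is equivalent to $\Pi^1_3$ reflection for $\PCA$~\cite{KM16}. Pacheco and Yokoyama lowered the base theory of this equivalence to $\ACA$~\cite{PY22}.

By the Hausdorff--Kuratowski theorem, the transfinite differences of $\Sigma^0_2$ sets are exactly the $\Delta^0_3$ sets. MedSalem and Tanaka proved $\Delta^0_3$ determinacy ($\Det$) from $\PCA$ with $\Pi^1_3$ transfinite induction, and from $\Delta^1_3$ comprehension with $\Sigma^1_3$ induction, and showed that neither induction principle can be dropped~\cite{MT07}. These bounds cannot be reversed, since even Borel determinacy does not imply $\Delta^1_2$ comprehension~\cite{MT07}. In the presence of additional transfinite induction, they also matched $\Det$ with transfinite combinations of $\Sigma^1_1$ inductive definitions~\cite{MT08}. To our knowledge, the exact relation between $\Det$ and $\Pi^1_2$ comprehension has remained open.

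We settle this question. Let $\Rfn$ be the scheme
\[
\forall X\,\bigl(\phi(X)\to\text{there is a coded $\omega$-model $M\ni X$ with }M\models\PCA+\phi(X)\bigr),
\]
where $\phi$ is $\Pi^1_2$ and has no free variable other than $X$. By contraposition, it says that a $\Sigma^1_2$ statement about $X$ is true if it holds in all coded $\omega$-models of $\PCA$ that contain $X$.

\begin{thm}\label{thm:main}
Over $\ACA$, the schemes $\Det$ and $\Rfn$ are equivalent.
\end{thm}

Our proof keeps track of ordinals, and so it also gives the determinacy strength of $\PCAfull$, the extension of $\PCA$ by induction for all formulas. Let $\pDet$ be $\ACA$ together with determinacy for the games that $\ACA$ proves to be $\Delta^0_3$ (Definition~\ref{def:det}).

\begin{thm}\label{thm:cons}
$\PCAfull$ extends $\pDet$, and the two theories prove the same $\Pi^1_3$ sentences.
\end{thm}

Figure~\ref{fig:plan} shows the proof of Theorem~\ref{thm:main}. The implication from $\Rfn$ to $\Det$ is in essence the transfinite induction of~\cite{MT07}, carried out inside an $\omega$-model. Our main contribution is the converse. From $\Det$ we obtain a principle $\muDet(L)$, which gives a semantics to infinitary fixed point formulas with ranks in $\omega^L$. With these formulas we approximate the complete $\Sigma^1_2$ set relative to a given set. Each statement is taken to be false until a witness turns up, and witnesses are supplied by further approximations of the same kind. If no suitable $\omega$-model exists, then the search for one is a well-founded tree, and this tree controls how deeply the approximations are nested. This turns out to be contradictory.

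\begin{figure}[t]
\[
\begin{tikzcd}[column sep=huge,row sep=large]
\Det \arrow[r,"\text{Prop.~\ref{prop:mudet}}"] &
\muDet(L)\text{ for all well-orders }L \arrow[d,"\text{Thm.~\ref{thm:path}}"]\\
\Rfn \arrow[u,"\text{Thm.~\ref{thm:upper}}"] &
\phi(X)\to\T^X\text{ has a path} \arrow[l,"\text{Lem.~\ref{lem:model}}"]
\end{tikzcd}
\]
\caption{The cycle of implications behind Theorem~\ref{thm:main}.}
\label{fig:plan}
\end{figure}

Several ingredients come from earlier work. Transfinite $\mu$-calculi were linked to $\Delta^0_3$ games by Bradfield, Duparc and Quickert~\cite{BDQ05}. The reduction of non-monotone to monotone induction goes back to Harrington and Kechris~\cite{HK76}, and our formula for it is modelled on Kreutzer's~\cite{Kre04}. Non-monotone inductions were used to approximate $\Pi^1_2$ comprehension in~\cite{GRS97,Mol02}. Our recursion along the search tree has the form of Spector's bar recursion~\cite{Spe62}. We prove the versions that we need, and use neither the constructible hierarchy nor M\"ollerfeld's theorem.

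\subsection*{Outline of the paper}
Section~\ref{sec:mu} introduces the infinitary $\mu$-calculus and derives its semantics from $\Det$. Section~\ref{sec:ifp} proves closure under inflationary fixed points (Theorem~\ref{thm:ifp}). Section~\ref{sec:lower} contains the reversal (Theorem~\ref{thm:path}). Section~\ref{sec:upper} proves determinacy inside $\omega$-models (Theorem~\ref{thm:upper}) and deduces the two theorems above.

\subsection*{Preliminary definitions}
We follow~\cite{Sim09} for second-order arithmetic. We write $S^c$ for $\Nat\setminus S$ and $\langle i,l\rangle$ for Cantor's pairing bijection, so that $\langle i,l\rangle\ge i,l$. A \emph{tree} is a nonempty set of finite sequences closed under prefixes. A \emph{path} is an infinite branch, and $\WF(T)$ says that $T$ has none.

\begin{defi}[Determinacy]\label{def:det}
In the game $\game(A)$, players I and II alternately choose numbers to form $f\in\Nat^\Nat$, and I wins iff $A(f)$ holds. Let $A,B$ range over $\Sigma^0_3$ formulas with free variables $f$ and $X$. The scheme $\Det$ consists of the sentences
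\[
\forall X\,\bigl(\forall f\,(A\leftrightarrow\neg B)\to\game(A)\text{ is determined}\bigr).
\]
The theory $\pDet$ extends $\ACA$ by the sentence $\forall X\,(\game(A)$ is determined$)$ whenever there is a $B$ with $\ACA\vdash\forall X\forall f\,(A\leftrightarrow\neg B)$.
\end{defi}

\begin{fact}[Normal forms, see {\cite[\S V.1]{Sim09}}]\label{fact:nf}
The following hold provably in $\ACA$.
\begin{enumerate}[(1)]
\item There are trees $T_e^{Z,Y}$, uniformly recursive in $Z\oplus Y$, such that each $\Sigma^1_2$ formula $\psi(n,Z)$ is equivalent to $\exists Y\,\WF(T_{h(n)}^{Z,Y})$ for some primitive recursive $h$.
\item Each arithmetical formula $\theta(Z)$ is equivalent to $\exists f\forall m\,Q(Z\rs m,f\rs m)$ for some primitive recursive $Q$. Taking least witnesses gives a function $f_Z$, arithmetically defined from $Z$, that serves as $f$ whenever $\theta(Z)$ holds.
\end{enumerate}
\end{fact}

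By (1), $\PCA$ is finitely axiomatised by $\ACA$ and the statement that $\{e\mid\exists Y\,\WF(T_e^{Z,Y})\}$ exists for every $Z$. A \emph{coded $\omega$-model} is a sequence $M$ of sets. For a fixed formula $\theta$, we read $M\models\theta$ as the relativisation of $\theta$ to $M$, which is arithmetical in $M$.

We also use the following standard results. In $\ACA$, a tree is well-founded iff its Kleene--Brouwer order is a well-order~\cite[\S V.1]{Sim09}, and $\omega^L$ is a well-order whenever $L$ is~\cite{Hir94}. The theory $\POCA$ proves arithmetical transfinite recursion, and $\PCA$ proves $\Sigma^1_2$ choice~\cite[Theorem VII.6.9]{Sim09}.

\section{An infinitary \texorpdfstring{$\mu$}{mu}-calculus}\label{sec:mu}

This section defines fixed point formulas with countable connectives and well-founded syntax. We give their meaning by games, so that it can be stated in $\ACA$.

\subsection{Formulas and evaluation games}

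Fix a nonempty well-order $L$. The elements of $\omega^L$ are the formal sums $\omega^{\ell_1}+\dots+\omega^{\ell_k}$ with $\ell_1\ge\dots\ge\ell_k$ in $L$. They include the finite ordinals and are closed under addition.

\begin{defi}[Formulas and operators]
A \emph{$\mu$-formula} is a labelled tree with a rank function into $\omega^L$ that strictly decreases from each node to its children. Each node $u$ is one of the following:
\begin{itemize}
\item a \emph{connective} $\vee$ or $\wedge$, with any set of children;
\item a \emph{literal} $p_k$ or $\neg p_k$, which is a leaf;
\item a \emph{binder} $\mu_j$ or $\nu_j$, with children $u\cat i$ for all $i\in\Nat$;
\item a \emph{variable} $x_{d,j}$, which is a leaf whose $d$-th ancestor is a binder.
\end{itemize}
An \emph{operator} is a sequence $\Phi=(\Phi_n)_{n\in\Nat}$ of $\mu$-formulas together with a \emph{bound} $a\in\omega^L$, such that all ranks in $\Phi$ are at most $a$.
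\end{defi}

A binder $\mu_j$ denotes the $j$-th component of the least simultaneous fixed point of its children. The variable $x_{d,j}$ refers to the $j$-th component of its binder.

\begin{defi}[Evaluation game]
The game of a $\mu$-formula on input $Z\subseteq\Nat$ is played by Verifier and Refuter with a token, which starts at the root. Verifier chooses a child at $\vee$ and Refuter at $\wedge$; a player who cannot move loses. At $p_k$ (resp.\ $\neg p_k$) the play ends, and Verifier wins iff $k\in Z$ (resp.\ $k\notin Z$). If the token starts at a binder $u$ labelled $\mu_j$ or $\nu_j$, or enters it from its parent, it moves on to $u\cat j$. From $x_{d,j}$ it returns to the $d$-th ancestor $u$, and then moves to $u\cat j$.

A node $u$ \emph{dominates} an infinite play if the play visits $u$ infinitely often and eventually stays in the subtree at $u$. Verifier wins an infinite play if a $\nu$-binder dominates it, and Refuter wins if a $\mu$-binder does.
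\end{defi}

\begin{lem}[$\ACA$]\label{lem:dom}
Every infinite play is dominated by exactly one node, and this node is a binder.
\end{lem}
\begin{proof}
Consider the nodes $u$ such that the play eventually stays in the subtree at $u$. They form a chain containing the root. Ranks decrease along this chain, so it has a last element $u$. If $u$ were visited only finitely often, the play would eventually stay in the subtree at one child of $u$. So $u$ dominates. All sufficiently late visits to $u$ come from variables, so $u$ is a binder. Two dominating nodes each lie in the subtree at the other, and hence coincide.
\end{proof}

\begin{defi}
$\muDet(L)$ is the following statement. For every operator $\Phi$ and every $Z$ there are a set $W$ and a sequence $(\sigma_n)_n$ such that $\sigma_n$ is a winning strategy in the game of $\Phi_n$ on $Z$, for Verifier if $n\in W$ and for Refuter otherwise. The set $W$ is unique, and we denote it by $\Phi(Z)$.
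\end{defi}

\begin{prop}\label{prop:mudet}\leavevmode
\begin{enumerate}[(1)]
\item $\ACA+\Det$ proves that $\muDet(L)$ holds for every nonempty well-order $L$.
\item Let $L^X$ be a linear order, uniformly primitive recursive in $X$. If $\ACA$ proves that every $L^X$ is a nonempty well-order, then $\pDet\vdash\forall X\,\muDet(L^X)$.
\end{enumerate}
\end{prop}
\begin{proof}
Given $\Phi$ and $Z$, let I choose $n$ and let II choose one of the two roles. They then play the game of $\Phi_n$ on $Z$. At each step both name a number. Only the number of the player who is to move counts, and an illegal choice loses. For each player, the set of plays that he or she wins is $\Sigma^0_3$: either the play is won at a finite stage, or there exists a binder of the right kind that dominates it. The two sets are complementary by Lemma~\ref{lem:dom}, so the game is determined.

A winning strategy for I would give winning strategies for both roles in the game of one $\Phi_n$, which is impossible. So II has a winning strategy, and from it we read off $W$ and $(\sigma_n)_n$. This proves (1).

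For (2), regard $X,\Phi,Z$ as one parameter. The condition that $\Phi$ codes an operator over $L^X$ is $\Pi^0_2$. Let II win every play when it fails. Both winning conditions are still $\Sigma^0_3$, and $\ACA$ now proves them complementary for all values of the parameter.
\end{proof}

\subsection{Closure properties}

From here to the end of Section~\ref{sec:ifp} we work in $\ACA+\muDet(L)$. Several inputs, or a sequence of inputs, are coded as one set. We identify an operator with the map that it defines. An operator is \emph{positive} in an input if no literal $\neg p_k$ refers to that input. It is then monotone in that input, since enlarging the input preserves Verifier's winning strategies.

\begin{lem}[Closure]\label{lem:closure}
The following maps are operators.
\begin{enumerate}[(1)]
\item $Z\mapsto(\Phi^i(Z))_i$, for a sequence of operators $\Phi^i$ with a common bound.
\item $Z\mapsto\Phi(Z)^c$ and $Z\mapsto\Phi(\Theta(Z))$, for operators $\Phi,\Theta$.
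\item $Z\mapsto\{n\mid\theta(n,Z)\}$, for $\theta$ arithmetical, possibly with parameters. This operator is positive in each input that occurs only positively in $\theta$.
\item $Z\mapsto\mu Y.\Phi(Y,Z)$ and $Z\mapsto\nu Y.\Phi(Y,Z)$, for an operator $\Phi$ positive in $Y$. These are the least $Y$ with $\Phi(Y,Z)\subseteq Y$ and the greatest $Y$ with $Y\subseteq\Phi(Y,Z)$. Both exist and are fixed points.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Reindex the formulas. The bound is unchanged.

(2) The \emph{dual} of a formula exchanges $\vee$ with $\wedge$, $\mu$ with $\nu$, and $p_k$ with $\neg p_k$. This exchanges the players, and so gives the complement. For composition, replace the leaves $p_k$ and $\neg p_k$ of $\Phi_n$ by $\Theta_k$ and its dual. The winner of $\Phi_n$ on $\Theta(Z)$ follows a winning strategy until such a leaf is reached, and then uses the strategy that $\muDet(L)$ provides for $\Theta_k$. If $\Phi$ and $\Theta$ have bounds $a$ and $b$, change the rank $r$ of each remaining node of $\Phi_n$ to $b+r$. The result has bound $b+a$.

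(3) Put $\theta$ in negation normal form and turn its quantifiers into connectives. Replace each atom that does not mention the input by a childless $\wedge$ or $\vee$, according to its truth value. Correctness follows by induction on $\theta$, and the bound is finite.

(4) Form a formula with root $\mu_j$ whose $i$-th child is $\Phi_i$, where each literal ``$k\in Y$'' is replaced by a variable with index $k$ pointing to the root. As $j$ varies we obtain an operator with bound $a+1$. Let $I$ be its value on $Z$.

If $j\in\Phi(I,Z)$, Verifier follows her strategy for $\Phi_j$ on $(I,Z)$. Should the token return to the root, it does so with an index $k\in I$, and she switches to her winning strategy for the $k$-th new formula. Hence $\Phi(I,Z)\subseteq I$.

Suppose that $\Phi(Y,Z)\subseteq Y$ and $j\notin Y$. Refuter follows his strategy for $\Phi_j$ on $(Y,Z)$. Each return to the root has an index $k\notin Y$, and he starts again with his strategy for $\Phi_k$. He wins if there are finitely many returns. He also wins if there are infinitely many, since the root then dominates. Hence $I\subseteq Y$.

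By monotonicity we may take $Y=\Phi(I,Z)$, so $I$ is a fixed point. The case of $\nu$ is symmetric.
\end{proof}

\begin{rem}[Uniformity]\label{rem:uniform}
Call a construction of one operator from another \emph{elementary} if it is a fixed finite composition of the steps above, with (1) applied to uniformly defined families. The code of the result is then arithmetically defined from the code of the given operator. If the latter has bound $a\ge1$, the result has bound $a\cdot k$, for a standard number $k$ that depends only on the construction. For instance, $(Z_i)_i\mapsto(\Phi(Z_i))_i$ is elementary in $\Phi$. In particular, the values of an operator on a sequence of sets again form a sequence of sets.
\end{rem}

\begin{exa}[Hyperjump]\label{exa:hj}
For a relation $\lhd$ given as input, let
\[
I=\mu Y.\{x\mid\forall y\,(y\lhd x\to y\in Y)\}.
\]
The complement of the range of an infinite descending sequence is closed under this operator, so no such sequence meets $I$. If $x\notin I$, we obtain such a sequence from $x$ by repeatedly taking the least predecessor outside $I$. Thus $I$ is the well-founded part of $\lhd$. It follows that $\POCA$ holds, and that every $\Pi^1_1$-definable map is an operator with a finite bound.

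One such operator is the hyperjump. We take $\HJ(Z)$ to be the set of pairs $\langle a,\sigma\rangle$ such that $a$ is an index of a $Z$-recursive tree with no path extending $\sigma$. Then $Z\oplus\HJ(Z)$ computes the Turing jump of $Z$ and the leftmost path of each ill-founded $Z$-recursive tree.
\end{exa}

Given an operator $F(S)$, possibly with further inputs, replace the literals ``$k\in S$'' by ``$k\in P$'' and the literals ``$k\notin S$'' by ``$k\in N$''. Doing this in $F$ and in its dual gives operators $F^+(P,N)$ and $F^-(P,N)$, with the same bound as $F$. We count this step as elementary too. Both operators are positive in $P$ and $N$, and
\begin{equation}\label{eq:pm}
F^+(S,S^c)=F(S),\qquad F^-(S,S^c)=F(S)^c.
\end{equation}

\begin{lem}[Iteration]\label{lem:iter}
For every operator $F$ and every $Z$ there is a sequence $(P_n)_n$ with $P_0=Z$ and $P_{n+1}=F(P_n)$.
\end{lem}
\begin{proof}
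By Lemma~\ref{lem:closure}(4), the positive system
\[
P_0=Z,\qquad N_0=Z^c,\qquad P_{n+1}=F^+(P_n,N_n),\qquad N_{n+1}=F^-(P_n,N_n)
\]
has a solution. By \eqref{eq:pm} and arithmetical induction, $N_n=P_n^c$ for all $n$. Hence $P_{n+1}=F(P_n)$.
\end{proof}

\section{Inflationary fixed points}\label{sec:ifp}

We now iterate a non-monotone operator transfinitely. The usual correctness proofs for stage comparison formulas presuppose that the stages exist. Here their existence is part of what must be proved.

Let $F(S,Z)$ be an operator with $S\subseteq F(S,Z)$ for all $S$ and $Z$. We suppress $Z$ from the notation.

\begin{defi}[Towers]
A \emph{tower} for $F$ is a set $D$ with a total preorder $\preceq$, whose strict part $\prec$ is well-founded, such that for all $y\in D$
\[
F(S_y)=\{z\in D\mid z\preceq y\},\qquad\text{where }S_y=\{z\in D\mid z\prec y\}.
\]
It is \emph{closed} if $F(D)=D$.
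\end{defi}

\subsection{Comparing stages}

For a binary relation $R$, write $R_x=\{z\mid(z,x)\in R\}$. Define
\begin{align*}
N_y(R)&=\nu N.\{x\mid R_x\cup N=\Nat\ \text{ and }\ y\in F^+(R_x,N)\},\\
\Gamma(R)&=\{(y,x)\mid x,y\in N_y(R)\ \text{ and }\ x\in F^-(R_y,N_y(R))\},\\
R^*&=\mu R.\Gamma(R).
\end{align*}
All occurrences of $N$ and $R$ are positive, so these are elementary constructions from $F$. For a tower $D$, put
\[
R^D=\{(y,x)\mid y\in D,\ x\notin F(S_y)\},\qquad C^D=R^D\cup(D^c\times D^c).
\]
For $x\in D$ we have $R^D_x=C^D_x=S_x$.

\begin{lem}\label{lem:stage}
Let $D$ be a tower. Then $R^D\subseteq R^*\subseteq C^D$. If $D$ is closed, then moreover $D=\{y\mid y\in N_y(R^*)\}$.
\end{lem}
\begin{proof}
We first show, by induction along $\prec$, that for all $y\in D$
\begin{equation}\label{eq:low}
S_y^c\subseteq N_y(R^*)\qquad\text{and}\qquad(y,x)\in R^*\ \text{ for all }x\notin F(S_y).
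\end{equation}
This is arithmetical in sets that exist, so the induction is available. By the induction hypothesis, $S_y\subseteq R^*_x$ for every $x\notin S_y$. For such $x$ we therefore have $R^*_x\cup S_y^c=\Nat$ and
\[
y\in F(S_y)=F^+(S_y,S_y^c)\subseteq F^+(R^*_x,S_y^c).
\]
So $S_y^c$ is contained in the greatest fixed point $N_y(R^*)$. If $x\notin F(S_y)$, then $x$ and $y$ lie in $S_y^c$, and
\[
x\in F^-(S_y,S_y^c)\subseteq F^-(R^*_y,N_y(R^*)).
\]
Hence $(y,x)\in\Gamma(R^*)=R^*$. This proves \eqref{eq:low}, and so $R^D\subseteq R^*$.

Next let $R$ be either $R^D$ or $C^D$. Let $N=N_y(R)$, and suppose that $y\in N$. We claim that
\begin{equation}\label{eq:up}
N\cap D\neq\emptyset\quad\text{implies}\quad y\in D\ \text{ and }\ N=S_y^c.
\end{equation}
Take a $\prec$-minimal $w\in N\cap D$. Then $N$ is disjoint from $S_w$, while $S_w\cup N=R_w\cup N=\Nat$. So $N=S_w^c$, and $y\in F^+(S_w,S_w^c)=F(S_w)$. Thus $y\in D$ and $y\preceq w$. Since $y\in N$, also $w\preceq y$. Hence $S_y=S_w$, which proves the claim.

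Now let $(y,x)\in\Gamma(R)$, so that $x,y\in N$. If $N$ meets $D$, then \eqref{eq:up} gives $y\in D$ and $x\in F^-(S_y,S_y^c)$, that is, $(y,x)\in R^D$. Otherwise $x,y\in D^c$. Therefore $\Gamma(C^D)\subseteq C^D$, and so $R^*\subseteq C^D$.

Finally let $D$ be closed, let $R=R^D$, and suppose that $y\in N=N_y(R)$. If $N\cap D$ were empty, we would have $y\notin D$ and $R_y=D$. Then $N=D^c$ and $y\in F^+(D,D^c)=F(D)=D$, a contradiction. So $N$ meets $D$. By the previous paragraph $\Gamma(R^D)\subseteq R^D$, whence $R^*=R^D$. Now $y\in N_y(R^*)$ implies $y\in D$ by \eqref{eq:up}, and the converse holds by \eqref{eq:low}.
\end{proof}

\subsection{Existence of closed towers}

\begin{thm}\label{thm:ifp}
There is an operator $\ifp F$, elementary in $F$, such that for every $Z$ the set $(\ifp F)(Z)$ is the domain of a closed tower for $F(\,\cdot\,,Z)$.
\end{thm}
\begin{proof}
Put $\ifp F=\{y\mid y\in N_y(R^*)\}$. By Lemma~\ref{lem:stage} it suffices to show that a closed tower exists.

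Let $A_y=R^*_y$ and $B_y=F(A_y)$ for all $y\in\Nat$. By the lemma, $S_y=A_y$ whenever $y$ lies in a tower. So the order of every tower is given by $z\preceq y\leftrightarrow z\in B_y$.

Let $D,D'$ be towers, and suppose that $y'\in D'\setminus D$. For each $y\in D$ we have $(y,y')\in R^D\subseteq R^*$, so $y\in A_{y'}\subseteq D'$. Hence, of any two towers, one is an initial segment of the other.

A number $y$ lies in some tower iff $y\in B_y$ and $B_y$ is a tower under the order above. The latter means that the order is a total preorder on $B_y$ with well-founded strict part, and that each $z\in B_y$ satisfies $B_z\subseteq B_y$ and has $A_z$ as its set of strict predecessors. This condition is $\Pi^1_1$ in the sequences $(A_z)_z$ and $(B_z)_z$. So the union $D$ of all towers exists, by Example~\ref{exa:hj}. It is a tower, since towers are linearly ordered by end extension.

If $F(D)\ne D$, we could put $F(D)\setminus D$ on top of $D$ as one equivalence class and obtain a larger tower. So $D$ is closed.
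\end{proof}

\section{From determinacy to \texorpdfstring{$\omega$}{omega}-models}\label{sec:lower}

This section proves the reversal. Fix a $\Pi^1_2$ formula $\phi(X)$, and an index $e_0$ such that $\ACA$ proves
\[
\neg\phi(X)\leftrightarrow\exists Y\,\WF(T_{e_0}^{X,Y}).
\]
We work in $\ACA$, with $X$ as a parameter.

\subsection{The search tree}

For a set $V$, put $K(V)=\{e\mid\langle e,0\rangle\in V\}$ and $V^{[e]}=\{m\mid\langle e,m+1\rangle\in V\}$. We think of $K(V)$ as a set of $\Sigma^1_2$ statements believed to be true, and of $V^{[e]}$ as a witness for the $e$-th statement.

\begin{defi}[States]
A \emph{state} of length $n$ is a sequence $s=(B_0,\dots,B_{n-1})$ of sets $B_i=V_i\oplus H_i$, coded as one set together with $n$. We write $s_{<i}$ for its initial segment of length $i$, and put $Z_0=X$ and $Z_{i+1}=Z_i\oplus B_i$.

The \emph{denials} of $s$ are the pair $(0,e_0)$ and the pairs $(i,e)$ with $i<n$ and $e\notin K(V_i)$. The state is \emph{good} if, for all $i<n$:
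\begin{enumerate}[(G1)]
\item the Turing jump of $Z_i$ is recursive in $Z_{i+1}$;
\item for $e\in K(V_i)$, the tree $T_e^{Z_i,V_i^{[e]}}$ has no path recursive in $Z_n$;
\item for each denial $(j,e)$ of $s_{<i}$ and each $Y\le_TZ_i$, the tree $T_e^{Z_j,Y}$ has a path recursive in $Z_{i+1}$.
\end{enumerate}
\end{defi}

Goodness is arithmetical. By Fact~\ref{fact:nf}(2), there is a primitive recursive $Q$ such that a state $s=(B_0,\dots,B_i)$ is good iff there is an $f$ satisfying, for all $m$,
\begin{equation}\label{eq:Q}
Q\bigl(X\rs m,\ (B_0\rs m,\dots,B_i\rs m),\ f\rs m\bigr).
\end{equation}
Moreover, there is an arithmetically defined function $f_s$ that serves as $f$ whenever $s$ is good.

We read a finite or infinite sequence $\sigma$ as a description of sets $B_i$ and functions $f_i$, by the rule
\begin{equation}\label{eq:code}
\sigma(\langle i,l\rangle)=2f_i(l)+\chi_{B_i}(l).
\end{equation}

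\begin{defi}[Search tree]
A finite sequence $\sigma$ belongs to $\T^X$ iff \eqref{eq:Q} holds, with $f=f_i$, for all $i,m$ such that $\langle j,l\rangle<|\sigma|$ whenever $j\le i$ and $l\le m$.

For a state $s$ of length $n$, let $\nd(s)$ be the sequence of length $n$ given by \eqref{eq:code}, with the sets $B_i$ of $s$ and with $f_i=f_{s_{<i+1}}$.
\end{defi}

The tree $\T^X$ is uniformly primitive recursive in $X$. The sequence $\nd(s)$ is well defined, because $\langle i,l\rangle<n$ implies $i<n$. It is arithmetical in $s$, and $\nd(s_{<i})=\nd(s)\rs i$. If all initial segments of $s$ are good, then $\nd(s)\in\T^X$.

\begin{lem}[$\ACA$]\label{lem:model}
If $\T^X$ has a path, then there is a coded $\omega$-model $M\ni X$ of $\PCA+\phi(X)$.
\end{lem}
\begin{proof}
A path describes an infinite sequence $(B_i)_i$ whose finite initial segments are all good. Let $M$ consist of the sets recursive in some $Z_i$. By (G1), $M\models\ACA$.

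If $e\in K(V_i)$, then $V_i^{[e]}\in M$, and (G2) for all $n>i$ gives $M\models\exists Y\,\WF(T_e^{Z_i,Y})$. Suppose instead that $e\notin K(V_i)$, or that $(i,e)=(0,e_0)$. Any $Y\in M$ is recursive in some $Z_j$ with $j>i$, and (G3) at $j$ gives a path through $T_e^{Z_i,Y}$ in $M$.

Hence $M\models\phi(X)$, and $K(V_i)$ is the set $\{e\mid\exists Y\,\WF(T_e^{Z_i,Y})\}$ as computed in $M$. Every set in $M$ is recursive in some $Z_i$, so Fact~\ref{fact:nf}(1) gives $\Sigma^1_2$ comprehension in $M$ with arbitrary parameters.
\end{proof}

\subsection{Challenges}

Let $L^X$ be the Kleene--Brouwer order of $\T^X$. For the rest of this section, assume that $\T^X$ is well-founded and that $\muDet(L^X)$ holds. Then Sections~\ref{sec:mu} and~\ref{sec:ifp} apply with $L=L^X$. In particular, we have $\POCA$.

\begin{defi}[Challenges and sound states]
Let $s$ be a state of length $n$. A \emph{challenge} to $s$ is a triple $(i,e,Y)$ such that $(i,e)$ is a denial of $s$ and $T_e^{Z_i,Y}$ is well-founded. It is \emph{easy} if $Y\le_TZ_n$. Triples are coded as nonempty sets. The state $s$ is \emph{sound} if, for all $i<n$:
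\begin{enumerate}[(S1)]
\item $H_i=\HJ(Z_i)$;
\item $T_e^{Z_i,V_i^{[e]}}$ is well-founded for every $e\in K(V_i)$;
\item there is no easy challenge to $s_{<i}$.
\end{enumerate}
We write $s*V$ for the state obtained by appending $V\oplus\HJ(Z_n)$ to $s$.
\end{defi}

Initial segments of sound states are sound. Sound states are good: (G1) follows from (S1), and (G2) from (S2). The trees in (G3) are recursive in $Z_i$ and ill-founded by (S3), so they have paths recursive in $Z_i\oplus\HJ(Z_i)$. Thus $\nd(s)\in\T^X$ for every sound $s$.

Soundness, and being a challenge, are arithmetical combinations of $\Pi^1_1$ conditions. By Lemma~\ref{lem:closure} and Example~\ref{exa:hj}, they are decided by operators with finite bounds. There are also such operators for the map $(s,V)\mapsto s*V$, and for the choice of the \emph{first} easy challenge, where challenges are ordered by the code of $i$, $e$ and an index of $Y$.

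We now assign to each $t\in\T^X$ an operator $\Psi_t$, whose task is to find a challenge to any sound state with node $t$.

\begin{defi}\label{def:psi}
Suppose that $\Psi_{t'}$ is given for all children $t'$ of $t$ in $\T^X$. For a state $s$ of length $n$, and any state $s'$, define
\begin{align*}
\Theta_t(s')&=\begin{cases}\Psi_{\nd(s')}(s')&\text{if $\nd(s')$ is a child of $t$ in $\T^X$,}\\ \emptyset&\text{otherwise;}\end{cases}\\[1ex]
F_t(V,s)&=\begin{cases}V\cup\{\langle e,0\rangle\}\cup\{\langle e,m+1\rangle\mid m\in Y\}&
\begin{array}[t]{@{}l@{}}\text{if $\Theta_t(s*V)$ is a challenge $(n,e,Y)$}\\ \text{to $s*V$ with $e\notin K(V)$,}\end{array}\\ V&\text{otherwise;}\end{cases}\\[1ex]
E_t(s)&=s*(\ifp F_t)(s);\\[1ex]
\Psi_t(s)&=\begin{cases}\text{the first easy challenge to $s$}&\text{if there is one,}\\ \Theta_t(E_t(s))&\text{otherwise.}\end{cases}
\end{align*}
On inputs that are not states, $F_t$ returns $V$ and the other maps return $\emptyset$.
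\end{defi}

\begin{lem}\label{lem:exist}
There are families of operators $(\Psi_t)_t$ and $(E_t)_t$ that satisfy Definition~\ref{def:psi} and have a common bound.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:ifp}, the four maps are obtained by a fixed elementary construction from the operator $s'\mapsto(\Psi_{t'}(s'))_{t'}$, where $t'$ ranges over the children of $t$. Let $k$ be the constant that Remark~\ref{rem:uniform} gives for this construction.

Suppose that each $\Psi_{t'}$ has bound $\omega^{t'}\cdot k$. A child $t'$ precedes $t$ in $L^X$, so $\omega^t$ is a common bound for the $\Psi_{t'}$. Hence $\Psi_t$ and $E_t$ are operators with bound $\omega^t\cdot k$.

The construction of the codes is arithmetical, so the families exist by arithmetical transfinite recursion along $L^X$. The bounds hold by arithmetical transfinite induction. The root $r$ is the greatest element of $L^X$, so $\omega^r\cdot k$ is a common bound.
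\end{proof}

\subsection{Finding a path}

Call a state $s$ \emph{resistant} if it is sound and $\Psi_{\nd(s)}(s)$ is not a challenge to $s$.

\begin{lem}[Extension]\label{lem:ext}
If $s$ is resistant, then so is $E_{\nd(s)}(s)$.
\end{lem}
\begin{proof}
Let $s$ have length $n$. Put $t=\nd(s)$, $V=(\ifp F_t)(s)$ and $s'=s*V=E_t(s)$. There is no easy challenge to $s$, since otherwise $\Psi_t(s)$ would be one. So, to see that $s'$ is sound, we only need to check (S2) for $V$.

By Theorem~\ref{thm:ifp}, $V$ is the domain of a closed tower for $F=F_t(\,\cdot\,,s)$. Let $e\in K(V)$ and $x=\langle e,0\rangle$. Since $x\in F(S_x)\setminus S_x$, the step taken at $S_x$ uses a challenge of the form $(n,e,Y)$. Thus $T_e^{Z_n,Y}$ is well-founded and $Y\subseteq V^{[e]}$. Conversely, let $y=\langle e,m+1\rangle\in V$. The step taken at $S_y$ adds $y$, so it concerns the same $e$, and therefore $x\in F(S_y)\setminus S_y$. It follows that $S_y=S_x$, and hence $m\in Y$. So $V^{[e]}=Y$, which proves (S2).

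As $s'$ is sound, $\nd(s')$ is a child of $t$ in $\T^X$. Therefore
\[
\Psi_t(s)=\Theta_t(s')=\Psi_{\nd(s')}(s').
\]
Suppose that this set is a challenge $(i,e,Y)$ to $s'$. It is not a challenge to $s$, so $(i,e)$ is not a denial of $s$. This leaves only $i=n$ and $e\notin K(V)$. But then $\langle e,0\rangle\in F(V)\setminus V$, although the tower is closed. So $s'$ is resistant.
\end{proof}

\begin{thm}\label{thm:path}
$\ACA$ proves: if $\T^X$ is well-founded and $\muDet(L^X)$ holds, then $\neg\phi(X)$.
\end{thm}
\begin{proof}
Suppose that $\phi(X)$ holds. The empty state $s_0$ is sound. Its only denial is $(0,e_0)$, so there is no challenge to it at all. Hence $s_0$ is resistant.

By Lemmas~\ref{lem:exist} and~\ref{lem:closure}, the maps $s\mapsto E_{\nd(s)}(s)$ and $s\mapsto\Psi_{\nd(s)}(s)$ are operators, if we give them the value $\emptyset$ unless $s$ is a state with $\nd(s)\in\T^X$. Lemma~\ref{lem:iter} yields a sequence $(s_n)_n$ with $s_{n+1}=E_{\nd(s_n)}(s_n)$.

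Resistance is decided by an operator, so $\{n\mid s_n\text{ is resistant}\}$ exists. By Lemma~\ref{lem:ext} and induction, it is $\Nat$. Thus every $s_n$ is sound, and $s_{n+1}$ extends $s_n$ by one entry. The sequences $\nd(s_n)$ then form a path through $\T^X$, a contradiction.
\end{proof}

\section{From \texorpdfstring{$\omega$}{omega}-models to determinacy}\label{sec:upper}

It remains to prove determinacy inside $\omega$-models of $\PCA$. As in~\cite{MT07}, this is done by transfinite induction. The induction step follows Wolfe's argument for $\Sigma^0_2$ games~\cite{Wol55}. We induct along an explicit tree, which allows us to treat both main theorems together.

\subsection{Subgames}

Let $A,B$ be $\Sigma^0_3$ formulas with parameter $X$. For a set $C$ of finite sequences, let $C^\infty$ be the class of those $f$ that have infinitely many initial segments in $C$. By the usual normal form for $\Pi^0_2$ formulas, there are sets $C_n$, uniformly recursive in $X$, such that $\ACA$ proves
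\[
A(f)\leftrightarrow\exists n\,(f\in C_{2n}^\infty),\qquad B(f)\leftrightarrow\exists n\,(f\in C_{2n+1}^\infty).
\]

For a pair $t=(\sigma,\kappa)$ of sequences of the same length $m$, put
\[
P_t=\{p\supseteq\sigma\mid p\rs j\notin C_n\text{ whenever }n<m\text{ and }\kappa(n)\le j\le|p|\}.
\]
Let $\Sc$ be the tree of all $t=(\sigma,\kappa)$ with $\sigma\in P_t$. A path through $\Sc$ gives an $f$ that lies in no $C_n^\infty$. Thus $\ACA$ proves
\begin{equation}\label{eq:cover}
\forall f\,(A(f)\vee B(f))\to\WF(\Sc).
\end{equation}

\begin{defi}
For $t\in\Sc$, a set $U$ and $p\in P_t$, the game $\game(t,U,p)$ continues $\game(A)$ from the position $p$. If the play leaves $P_t$, it stops at the first position $q\notin P_t$, and I wins iff $q\in U$. Otherwise I wins iff $A$ holds of the play. Let $\delta(t)$ say that $\game(t,U,p)$ is determined for all $U$ and all $p\in P_t$.
\end{defi}

If $t$ is the root, then $P_t$ contains all positions, and so $\delta(t)$ implies that $\game(A)$ is determined.

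\begin{lem}[$\PCA$]\label{lem:step}
Suppose that no $f$ satisfies both $A$ and $B$. Let $t\in\Sc$. If $\delta(t')$ holds for all children $t'$ of $t$ in $\Sc$, then $\delta(t)$ holds.
\end{lem}
\begin{proof}
Let $t=(\sigma,\kappa)$ have length $m$, and fix $U$. One player wins all plays of $\game(A)$ that lie in $C_m^\infty$. Call her Eve, and her opponent Adam.

Let $W$ consist of the $p\in P_t$ such that Adam has a winning strategy in $\game(t,U,p)$, together with the $q\notin P_t$ that $U$ awards to Adam. This set exists by $\Sigma^1_2$ comprehension. By $\Sigma^1_2$ choice, fix winning strategies for Adam from all $p\in W\cap P_t$. We show that Eve wins from every $q\in P_t\setminus W$.

Suppose first that $|q|>m$, and put $t_q=(q\rs(m+1),\,\kappa\cat(|q|+1))$. This is a child of $t$ in $\Sc$, and $q\in P_{t_q}\subseteq P_t$. Consider the game $\game(t_q,U',q)$, where $U'$ awards to Adam exactly the positions in $W$. If Adam had a winning strategy in it, he could combine this with the fixed strategies to win $\game(t,U,q)$, contrary to $q\notin W$. So by $\delta(t_q)$ Eve has a winning strategy $\tau_q$ in it. Choose all the $\tau_q$ by $\Sigma^1_2$ choice.

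From $q_0=q$, Eve follows $\tau_{q_0}$. If the play stays in $P_{t_{q_0}}$, she wins. Otherwise it leaves at some $q_1\notin W$. If $q_1\notin P_t$, she has won. If $q_1\in P_t$, then $q_1\rs j\in C_m$ for some $j>|q_0|$. In this case she continues with $\tau_{q_1}$, and so on. If she switches infinitely often, the play stays in $P_t$ and lies in $C_m^\infty$, so again she wins.

It remains to treat $q=\sigma$. If Adam is to move at $\sigma$, then all his moves lead outside $W$. If Eve is to move, then one of her moves does. In both cases the new position is either outside $P_t$ and awarded to Eve, or is covered by the previous case.
\end{proof}

\begin{thm}\label{thm:upper}\leavevmode
\begin{enumerate}[(1)]
\item $\ACA$ proves: if $\forall f\,(A\leftrightarrow\neg B)$, then every coded $\omega$-model $M\ni X$ of $\PCA$ satisfies ``$\game(A)$ is determined''.
\item If $\ACA\vdash\forall X\forall f\,(A\leftrightarrow\neg B)$, then $\PCAfull\vdash\forall X\,(\game(A)\text{ is determined})$.
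\end{enumerate}
\end{thm}
\begin{proof}
(1) The set $\{t\in\Sc\mid M\models\neg\delta(t)\}$ exists by arithmetical comprehension. No $f\in M$ satisfies both $A$ and $B$. So, by Lemma~\ref{lem:step} in $M$, each member of this set has a child in it. By \eqref{eq:cover} the set is empty, and hence $M$ satisfies $\delta$ at the root.

(2) Let $\mathfrak N\models\PCAfull$, and let $X$ be a set of $\mathfrak N$. By full induction, the numbers of $\mathfrak N$ together with all the sets definable over $\mathfrak N$ with parameters form a model $\mathfrak N'$ of $\ACA$. By the hypothesis and \eqref{eq:cover}, $\Sc$ is well-founded in $\mathfrak N'$. The set $\{t\in\Sc\mid\mathfrak N\models\neg\delta(t)\}$ belongs to $\mathfrak N'$, and by Lemma~\ref{lem:step} each of its members has a child in it. So it is empty.
\end{proof}

\subsection{The main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
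Assume $\Det$, and suppose that $\phi(X)$ holds. If $\T^X$ were well-founded, Proposition~\ref{prop:mudet}(1) would give $\muDet(L^X)$, and Theorem~\ref{thm:path} would give $\neg\phi(X)$. So $\T^X$ has a path, and Lemma~\ref{lem:model} provides the required model.

Conversely, assume $\Rfn$, and suppose that $\forall f\,(A\leftrightarrow\neg B)$ holds for the parameter $X$. The statement that $\game(A)$ is not determined is $\Pi^1_2$ in $X$. If it were true, it would hold in a coded $\omega$-model of $\PCA$ containing $X$. This contradicts Theorem~\ref{thm:upper}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
By Theorem~\ref{thm:upper}(2), $\PCAfull$ extends $\pDet$. Suppose that $\PCAfull\vdash\forall X\,\neg\phi(X)$, where $\phi$ is $\Pi^1_2$. The proof uses finitely many induction axioms, and their relativisations to a coded $\omega$-model are instances of arithmetical induction. So $\ACA$ proves that every coded $\omega$-model of $\PCA$ satisfies $\forall X\,\neg\phi(X)$.

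By Lemma~\ref{lem:model}, $\ACA$ proves that every $\T^X$ is well-founded, and hence that every $L^X$ is a nonempty well-order. Proposition~\ref{prop:mudet}(2) gives $\pDet\vdash\forall X\,\muDet(L^X)$. By Theorem~\ref{thm:path}, $\pDet\vdash\forall X\,\neg\phi(X)$.
\end{proof}

\begin{cor}
$\ACA+\Det$ proves every $\Pi^1_3$ theorem of $\PCAfull$, as well as the consistency of $\PCAfull$. Moreover, $\Det$ fails in some $\omega$-model of $\PCAfull$.
\end{cor}
\begin{proof}
The first claim follows from Theorem~\ref{thm:cons}. By Theorem~\ref{thm:main}, $\Det$ yields a coded $\omega$-model of $\PCA$. It also yields $\POCA$, and hence a full satisfaction predicate for this model. The model satisfies full induction, which gives consistency.

For the last claim we use Friedman's $\omega$-model incompleteness theorem~\cite[Theorem VIII.5.6]{Sim09}. It states that if a recursive extension $T$ of $\ACA$ has an $\omega$-model, then $T$ has an $\omega$-model that satisfies ``there is no coded $\omega$-model of $T$''. For $T=\PCA$, such a model satisfies $\PCAfull$, and by Theorem~\ref{thm:main} it does not satisfy $\Det$.
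\end{proof}

\section{Conclusions and future work}

We have shown that $\Delta^0_3$ determinacy is an $\omega$-model reflection principle for $\Pi^1_2$ comprehension. Passing from finite to transfinite differences of $\Sigma^0_2$ sets thus corresponds to passing from reflection for finite proofs, as in~\cite{KM16,PY22}, to reflection for $\omega$-logic. The games that are provably $\Delta^0_3$ lie in between, and they capture the $\Pi^1_3$ consequences of $\Pi^1_2$ comprehension with full induction.

Our reversal turns a search tree with Kleene--Brouwer order $L$ into games with ranks in $\omega^L$. We do not know whether this bound is optimal. A sharper analysis might match each transfinite level of the difference hierarchy with reflection for $\omega$-proofs of a corresponding height.

\begin{thebibliography}{BDQ05}

\bibitem[BDQ05]{BDQ05}
J.~Bradfield, J.~Duparc and S.~Quickert.
Transfinite extension of the mu-calculus.
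In \emph{Computer Science Logic (CSL 2005)}, LNCS 3634. Springer, 2005.

\bibitem[GRS97]{GRS97}
T.~Gla{\ss}, M.~Rathjen and A.~Schl\"uter.
On the proof-theoretic strength of monotone induction in explicit mathematics.
\emph{Annals of Pure and Applied Logic}, 85(1):1--46, 1997.

\bibitem[Hac15]{Hac15}
S.~Hachtman.
$\Sigma^0_3$ determinacy and $\mathbf\Pi^1_2$ monotone induction.
arXiv:1509.02446, 2015.

\bibitem[Hir94]{Hir94}
J.~L. Hirst.
Reverse mathematics and ordinal exponentiation.
\emph{Annals of Pure and Applied Logic}, 66:1--18, 1994.

\bibitem[HK76]{HK76}
L.~Harrington and A.~S. Kechris.
On monotone vs.\ nonmonotone induction.
\emph{Bulletin of the American Mathematical Society}, 82:888--890, 1976.

\bibitem[HM10]{HM10}
C.~Heinatsch and M.~M\"ollerfeld.
The determinacy strength of $\Pi^1_2$-comprehension.
\emph{Annals of Pure and Applied Logic}, 161:1462--1470, 2010.

\bibitem[KM16]{KM16}
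L.~A. Ko{\l}odziejczyk and H.~Michalewski.
How unprovable is Rabin's decidability theorem?
In \emph{Logic in Computer Science (LICS 2016)}. arXiv:1508.06780.

\bibitem[Kre04]{Kre04}
S.~Kreutzer.
Expressive equivalence of least and inflationary fixed-point logic.
\emph{Annals of Pure and Applied Logic}, 130:61--78, 2004.

\bibitem[M\"ol02]{Mol02}
M.~M\"ollerfeld.
\emph{Generalized inductive definitions. The $\mu$-calculus and $\Pi^1_2$-comprehension}.
PhD thesis, University of M\"unster, 2002.

\bibitem[MS12]{MS12}
A.~Montalb\'an and R.~A. Shore.
The limits of determinacy in second-order arithmetic.
\emph{Proceedings of the London Mathematical Society}, 104:223--252, 2012.

\bibitem[MT07]{MT07}
M.~O. MedSalem and K.~Tanaka.
$\Delta^0_3$-determinacy, comprehension and induction.
\emph{Journal of Symbolic Logic}, 72(2):452--462, 2007.

\bibitem[MT08]{MT08}
M.~O. MedSalem and K.~Tanaka.
Weak determinacy and iterations of inductive definitions.
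In \emph{Computational Prospects of Infinity, Part II}. World Scientific, 2008.

\bibitem[PY22]{PY22}
L.~Pacheco and K.~Yokoyama.
Determinacy and reflection principles in second-order arithmetic.
arXiv:2209.04082, 2022.

\bibitem[Sim09]{Sim09}
S.~G. Simpson.
\emph{Subsystems of Second Order Arithmetic}.
Cambridge University Press, second edition, 2009.

\bibitem[Spe62]{Spe62}
C.~Spector.
Provably recursive functionals of analysis.
In \emph{Recursive Function Theory}, Proceedings of Symposia in Pure Mathematics 5, pages 1--27. AMS, 1962.

\bibitem[Ste77]{Ste77}
J.~R. Steel.
\emph{Determinateness and subsystems of analysis}.
PhD thesis, University of California, Berkeley, 1977.

\bibitem[Tan90]{Tan90}
K.~Tanaka.
Weak axioms of determinacy and subsystems of analysis I: $\Delta^0_2$ games.
\emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik}, 36:481--491, 1990.

\bibitem[Tan91]{Tan91}
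K.~Tanaka.
Weak axioms of determinacy and subsystems of analysis II: $\Sigma^0_2$ games.
\emph{Annals of Pure and Applied Logic}, 52:181--193, 1991.

\bibitem[Wol55]{Wol55}
P.~Wolfe.
The strict determinateness of certain infinite games.
\emph{Pacific Journal of Mathematics}, 5:841--847, 1955.

\end{thebibliography}

\end{document}
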